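# A one-invariant proof of the Fibonacci bound for the Rosenfeld–Gröbner algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gustavson, Ovchinnikov and Pogudin proved that, on input of weight $h$, the Rosenfeld–Gröbner algorithm produces only polynomials of weight at most $hf_{L+1}$. Here $(f_k)$ is the Fibonacci sequence and $L$ is the maximal length of certain antichains. Their proof builds an antichain from the history of the computation. We give a proof that uses no history: it consists of one invariant of the current state and a short exchange argument. It also lowers the bound on the output to $hf_L$. The same method proves, and similarly sharpens, their refinement for two derivations.

## 1. Results

Let $\mathbf k$ be a differential field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_m$. We work in the differential polynomial ring $\mathbf k\{y_1,\dots,y_n\}$. Fix positive integers $c_1,\dots,c_m$, and define the *weight* of a derivative by

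$$w(\partial_1^{i_1}\cdots\partial_m^{i_m}y_j)=c_1i_1+\dots+c_mi_m .$$

The weight of a polynomial, or of a finite collection of polynomials, is the largest weight of a derivative occurring in it, or $0$ if none occurs. Fix a *weighted ranking*, that is, a ranking in which $w(u)<w(v)$ implies $u<v$.

Write $u\preceq v$ if $v$ is a derivative of $u$, allowing $v=u$. The words *incomparable* and *minimal* refer to this partial order. Two derivatives $u,v$ of the same indeterminate have a least common derivative $u\vee v$, and $w(u\vee v)\le w(u)+w(v)$.

Let $b=(b_0,b_1,\dots)$ be a nondecreasing sequence of nonnegative integers. A *$b$-antichain* is a sequence $s_1,\dots,s_k$ of pairwise incomparable derivatives with $w(s_i)\le b_i$ for all $i$.

Let $L(b)$ be the maximal length of such a sequence when weight is replaced by order. This is the number $\mathfrak L^n_{b,m}$ of [5]. It depends only on $b,m,n$, and it is finite by the lemmas of Dickson and König. Since order is at most weight, every $b$-antichain has length at most $L(b)$.

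The algorithm, recalled in Section 2, takes finite sets $F,K$ of differential polynomials and passes through *states* $Q=(G,D,A,H)$. Put $h=w(F\cup K)$. The following bounds hold whatever choices the algorithm makes.

**Theorem 1.** *Let $b_k=hf_k$, where $f_0=0$, $f_1=1$ and $f_{k+1}=f_k+f_{k-1}$. Let $L=L(b)$. Every state has weight at most $hf_{L+1}$. The sets $A,H$ of every state, and the output, have weight at most $hf_L$.*

**Theorem 2.** *Let $m=2$ and $h\ge1$. Define $g_0=0$, $g_1=h$ and*

$$g_k=\begin{cases}g_{k-1}+g_{k-2},&2\le k\le n+1,\\ g_{k-1}+g_{k-2}-1,&k>n+1.\end{cases}$$

*Let $L=L(g)$. Every state has weight at most $g_{L+1}+1$. The sets $A,H$ of every state, and the output, have weight at most $g_L$.*

If $h=0$, Theorem 1 already shows that all weights are zero. Dividing any of these bounds by $c_i$ gives a bound on the order with respect to $\partial_i$. Taking all $c_i=1$ gives bounds on the total order for orderly rankings.

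### Previous work

For one derivation, Golubitsky, Kondratieva, Moreno Maza and Ovchinnikov [2] bounded the orders in a version of the algorithm. For several derivations, Golubitsky, Kondratieva, Ovchinnikov and Szanto [3] gave an Ackermann-type bound for a related algorithm. That bound also depends on the degrees of the input. The numbers $L(b)$ were studied by Pierce [8] and computed by León Sánchez and Ovchinnikov [7].

The best bounds I know for the present problem are due to Gustavson, Ovchinnikov and Pogudin [4, 5]. They obtain $hf_{L+1}$ for the states and the output [5, Theorem 27 and its proof]. For $m=2$ they obtain $g_{L+1}$ for the output [5, Corollary 28].

Theirs is the only proof I know. It builds an antichain along a branch of the computation and records the times at which the antichain grows. It then carries three simultaneous invariants: one on all past sets $G,D,H$, one on all past sets $A$, and one on the least common derivatives of all past leaders. For $m=2$ it adds a fourth invariant, a bounding sequence that depends on the run, and an optimization over all such sequences.

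### What is new

The main contribution is the proof. We attach to the current set $A$ a number $\lambda$, the greatest length of a $b$-antichain consisting of derivatives of its leaders. The only invariant needed for Theorem 1 is

$$w(Q)\le b_{\lambda+1}.$$

The members of a longest antichain need not have appeared in the computation, so we are free to exchange them for current leaders. Maximality then gives the Fibonacci recurrence directly. There is no sequence to construct, and past leaders play no role.

As a by-product, the output bounds improve from $hf_{L+1}$ and $g_{L+1}$ to $hf_L$ and $g_L$.

The use of antichains with Fibonacci growth, and the special role of the pairs $\partial_1^\alpha y,\partial_2^\beta y$ when $m=2$, come from [4, 5]. No result of those papers is used below.

## 2. The algorithm

The algorithm is due to Boulier, Lazard, Ollivier and Petitot [1]. As in [5], we use Hubert's formulation [6, Algorithms 6.8, 6.10, 6.11].

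For $q\notin\mathbf k$, write $\operatorname{ld}q$, $I_q$ and $S_q$ for its leader, initial and separant. If $\operatorname{ld}q$ and $\operatorname{ld}a$ have least common derivative $\phi\operatorname{ld}q=\psi\operatorname{ld}a$, put

$$\Delta(q,a)=S_a\,\phi q-S_q\,\psi a.$$

If the two leaders belong to different indeterminates, put $\Delta(q,a)=0$.

The states form a tree with root $(F,\varnothing,\varnothing,K)$. At a state $(G,D,A,H)$ with $G\cup D\neq\varnothing$, the algorithm takes some $p$ out of $G\cup D$ and computes its differential remainder $q$ with respect to $A$. (Keeping $p$ in a child would not affect our arguments.)

If $q=0$, there is one child, with no further change. If $q\in\mathbf k\setminus\{0\}$, there is no child. Otherwise let $u=\operatorname{ld}q$ and $d=\deg_u q$. There are three children, obtained as follows.

1. Add $I_q$ and $q-I_qu^d$ to $G$.
2. Add $S_q$ and $dq-uS_q$ to $G$, and add $I_q$ to $H$.
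3. *Insertion.* Move every $a\in A$ with $u\preceq\operatorname{ld}a$ to $G$. For the remaining $a\in A$, add the nonzero polynomials $\Delta(q,a)$ to $D$. Then add $q$ to $A$, and add $I_q,S_q$ to $H$.

A state with $G\cup D=\varnothing$ contributes at most one system to the output. Its polynomials are obtained from $A\cup H$ by taking partial remainders, initials and separants.

Taking a remainder or partial remainder does not increase weight. Indeed, each pseudo-division is by a polynomial whose leader already occurs in the dividend, and under a weighted ranking a polynomial has the same weight as its leader. Taking an initial or separant does not increase weight either.

Define the *cone* of $A$ by

$$C(A)=\{s:\operatorname{ld}a\preceq s\text{ for some }a\in A\}.$$

We need three standard properties, which can be read off from the description above. Let $Q'=(G',D',A',H')$ be a child of $Q=(G,D,A,H)$.

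**(P1)** *In every state, the elements of $A$ have pairwise incomparable leaders. These leaders are therefore the minimal elements of $C(A)$.* The leader $u$ of a remainder is not a proper derivative of a leader of $A$, and insertion removes all leaders $\succeq u$.

**(P2)** *$C(A)\subseteq C(A')$.* Every removed leader is a derivative of the inserted one.

**(P3)** *All polynomials of $Q'$, except possibly the new elements of $D'$, have weight at most $w(Q)$. A new element of $D'$ has weight at most $w(u\vee v)$, where $u$ is the inserted leader and $v$ is another leader of $A'$ in the same indeterminate.* The first assertion holds because $w(q)\le w(p)$. The second holds because $\phi q$ and $\psi a$ both have leader $u\vee v$.

## 3. Proof of Theorem 1

Let $\lambda_b(A)$ be the greatest length of a $b$-antichain contained in $C(A)$. It is at most $L(b)$. By (P2), it does not decrease from a state to a child.

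**Exchange Lemma.** *Let $b$ be any nondecreasing sequence of nonnegative integers. Let $A\ne\varnothing$ have pairwise incomparable leaders, and put $\lambda=\lambda_b(A)$. If $w(A)\le b_{\lambda+1}$, then $\lambda\ge1$, $w(A)\le b_\lambda$, and*

$$w(u)+w(v)\le b_\lambda+b_{\lambda-1}$$

*for any two distinct leaders $u,v$ of $A$.*

*Proof.* If $\lambda$ were $0$, any leader would form a $b$-antichain of length $1$. So $\lambda\ge1$. Choose a $b$-antichain $s_1,\dots,s_\lambda$ in $C(A)$.

A leader is incomparable with every element of $C(A)$ of smaller weight. It cannot lie below that element because it is heavier, and it cannot lie above it because it is minimal.

If a leader $u$ had weight greater than $b_\lambda$, then

$$s_1,\dots,s_\lambda,\,u$$

would be a longer $b$-antichain in $C(A)$. Hence all leaders have weight at most $b_\lambda$.

If two distinct leaders $u,v$ both had weight greater than $b_{\lambda-1}$, then

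$$s_1,\dots,s_{\lambda-1},\,u,\,v$$

would be a longer $b$-antichain in $C(A)$. Hence one of them has weight at most $b_{\lambda-1}$. ∎

*Proof of Theorem 1.* Let $b_k=hf_k$. We show that every state satisfies

$$w(Q)\le b_{\lambda_b(A)+1}.\tag{1}$$

At the root, both sides equal $h$. Suppose that $Q$ satisfies (1). Let $Q'$ be a child, and put $\lambda=\lambda_b(A')\ge\lambda_b(A)$. By (P3), everything in $Q'$ other than the new elements of $D'$ has weight at most $b_{\lambda+1}$. In particular, $w(A')\le b_{\lambda+1}$. By (P3) and the lemma applied to $A'$, each new element of $D'$ has weight at most

$$w(u)+w(v)\le b_\lambda+b_{\lambda-1}=b_{\lambda+1}.$$

This proves (1). Thus all states, and hence the output, have weight at most $b_{L+1}$. This is the theorem of [5].

For the sharper assertion, (1) and the lemma give $w(A)\le b_L$ in every state. An element of $H$ either lies in $K$, and so has weight at most $h\le b_L$, or is an initial or separant of a remainder $q$. That remainder belongs to the set $A$ of the corresponding insertion child, so $w(q)\le b_L$. Hence $w(A\cup H)\le b_L$ in every state, and the output satisfies the same bound. ∎

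## 4. Proof of Theorem 2

Let $m=2$ and $h\ge1$. We use the same lemma. The additional point is that the inequality $w(u\vee v)\le w(u)+w(v)$ is usually strict.

### Closed indeterminates

Call an indeterminate $y$ *closed* in a state if $C(A)$ contains $\partial_1^\alpha y$ and $\partial_2^\beta y$ for some $\alpha,\beta\ge0$. Otherwise call it *open*. By (P2), a closed indeterminate stays closed.

If $y$ is open, any two distinct leaders $u,v$ in $y$ involve a common derivation. Therefore

$$w(u\vee v)\le w(u)+w(v)-1.\tag{2}$$

If $y$ is closed, choose $\alpha,\beta$ least, and call $z=\partial_1^\alpha\partial_2^\beta y$ its *corner*. Either $z=y$, or $z$ is the least common derivative of the two distinct leaders $\partial_1^\alpha y$ and $\partial_2^\beta y$. Since leaders are minimal in the cone, every leader in $y$ is $\preceq z$, strictly so unless $z=y$. As the cone grows, the corner can only decrease.

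Let $M(Q)$ be the maximum of $w(Q)$ and the weights of the corners of $Q$.

### The invariant

For $e\ge0$, define a sequence $g^e$ by $g^e_0=0$, $g^e_1=h$ and

$$g^e_k=\begin{cases}g^e_{k-1}+g^e_{k-2},&2\le k\le e+2,\\ g^e_{k-1}+g^e_{k-2}-1,&k>e+2.\end{cases}$$

Thus $g=g^{n-1}$. Each $g^e$ is nondecreasing because $h\ge1$. The difference $g^{e+1}_k-g^e_k$ is $0$ for $k\le e+2$, and is $f_{k-e-2}\ge1$ for larger $k$. Consequently

$$g^e_{k+1}\le g^e_k+g^e_{k-1}\le\min\{g^e_{k+1}+1,\ g^{e+1}_{k+1}\}\qquad(k\ge1).\tag{3}$$

Put $B_e(A)=g^e_{\lambda+1}$, where $\lambda=\lambda_{g^e}(A)$. This number does not decrease when $e$ increases or the cone grows. We claim that a state with exactly $e$ closed indeterminates satisfies

$$M(Q)\le B_e(A).\tag{4}$$

At the root, both sides equal $h$.

A step other than an insertion leaves $e$ unchanged and does not increase $M$. The same is true of an insertion whose leader lies in an already closed indeterminate, because each $u\vee v$ in (P3) is then $\preceq$ the old corner. These steps preserve (4).

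It remains to consider an insertion $Q\to Q'$ whose leader lies in an open indeterminate $y$. Let $e$ count the closed indeterminates of $Q$, and put $\lambda=\lambda_{g^e}(A')$. The old corners, and all polynomials of $Q'$ other than the new elements of $D'$, have weight at most $M(Q)\le g^e_{\lambda+1}$. So the Exchange Lemma applies to $A'$ and $g^e$: two distinct leaders have total weight at most $g^e_\lambda+g^e_{\lambda-1}$.

If $y$ stays open, (2) and (3) bound the weights of the new elements of $D'$ by $g^e_{\lambda+1}$. Hence $M(Q')\le B_e(A')$.

If $y$ becomes closed, the new elements of $D'$ and the new corner have weight at most $g^e_\lambda+g^e_{\lambda-1}$. By (3),

$$M(Q')\le\min\{B_e(A')+1,\ B_{e+1}(A')\}.\tag{5}$$

This proves (4).

### Conclusion

If some indeterminate is open, (4) gives $w(A)\le M(Q)\le B_{n-1}(A)$.

If all indeterminates are closed, apply (5) to the step that closed the last one. Since $M$ has not increased after that step, $M(Q)\le B_{n-1}(A)+1$. Every leader now has weight $0$ or lies strictly below a corner, so again $w(A)\le B_{n-1}(A)$.

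In both cases $w(Q)\le g_{L+1}+1$, and the Exchange Lemma for $g=g^{n-1}$ gives $w(A)\le g_L$. The bound $g_L$ passes to $H$ and to the output as in the last paragraph of the proof of Theorem 1. ∎

**Remark.** The term $+1$ in the bound for states cannot be dropped. Take $m=2$, $n=1$, $c_1=c_2=1$, an orderly ranking with $\partial_1y>\partial_2y$, and

$$F=\{\partial_1y-\partial_2y,\ \partial_2y\},\qquad K=\{1\}.$$

Inserting the two elements of $F$ in this order produces the $\Delta$-polynomial $\partial_2^2y$. It has weight $2$, whereas $g_k=1$ for all $k\ge1$. The same run attains both bounds of Theorem 1, since there $L=2$, $hf_2=1$ and $hf_3=2$.

## References

1. F. Boulier, D. Lazard, F. Ollivier, M. Petitot, *Representation for the radical of a finitely generated differential ideal*, Proc. ISSAC 1995, 158–166.
2. O. Golubitsky, M. Kondratieva, M. Moreno Maza, A. Ovchinnikov, *A bound for the Rosenfeld–Gröbner algorithm*, J. Symbolic Comput. 43 (2008), 582–610.
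3. O. Golubitsky, M. Kondratieva, A. Ovchinnikov, A. Szanto, *A bound for orders in differential Nullstellensatz*, J. Algebra 322 (2009), 3852–3877; arXiv:0803.0160.
4. R. Gustavson, A. Ovchinnikov, G. Pogudin, *Bounds for orders of derivatives in differential elimination algorithms*, Proc. ISSAC 2016, 239–246.
5. R. Gustavson, A. Ovchinnikov, G. Pogudin, *New order bounds in differential elimination algorithms*, J. Symbolic Comput. 85 (2018), 128–147; arXiv:1602.00246. Statement numbers refer to the arXiv version.
6. E. Hubert, *Notes on triangular sets and triangulation-decomposition algorithms II: Differential systems*, Lecture Notes in Comput. Sci. 2630, Springer, 2003, 40–87.
7. O. León Sánchez, A. Ovchinnikov, *On bounds for the effective differential Nullstellensatz*, J. Algebra 449 (2016), 1–21; arXiv:1508.07508.
8. D. Pierce, *Fields with several commuting derivations*, J. Symbolic Logic 79 (2014), 1–19.
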